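\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Property}
\numberwithin{equation}{section}
\DeclareMathOperator{\midp}{mid}

\begin{document}
\title{Incremental Cycle Detection with Dyadic Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm for \emph{incremental cycle detection} receives the $m$ arcs of an $n$-vertex directed graph one at a time, and must stop at the first arc that completes a cycle.

Cohen, Fiat, Kaplan and Roditty showed that one randomized labeling scheme, which can be run by message passing, comes within logarithmic factors of each of the bounds $O(m^{3/2})$, $O(mn^{2/3})$ and $O(n^2\log n)$. Bender, Fineman, Gilbert and Tarjan had obtained these bounds with two separate algorithms.

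We give a short proof of this result, without randomization and without the extra logarithmic factors. A label is one integer. Each arc is recorded under the shortest dyadic interval containing the labels of its ends, and a vertex leaves an interval once it has recorded enough arcs there.
\end{abstract}

\section{Introduction}

Let $G$ be a directed graph on $n$ vertices whose $m$ arcs arrive one at a time. In \emph{incremental cycle detection} we must decide after each arrival whether $G$ is still acyclic, and we stop when it is not. Costs are summed over the whole sequence.

Bender, Fineman, Gilbert and Tarjan~\cite{BFGT} gave an $O(m\min\{m^{1/2},n^{2/3}\})$ time algorithm for sparse graphs and a different $O(n^2\log n)$ time algorithm for dense graphs. The main result of Cohen, Fiat, Kaplan and Roditty~\cite{CFKR} is that a single labeling scheme, in which vertices communicate only with their neighbors, attains all of these bounds in expectation, up to logarithmic factors. Their labels are sequences of randomly ranked vertices. Their analysis combines tail bounds with a recurrence, which is derived by simulating schedules of messages in an auxiliary graph.

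We prove the same guarantees with a different, deterministic labeling. We neither use nor reprove their lemmas on random ranks, and the proof relies on no outside result.

For dense graphs the argument is as follows. Each vertex $y$ has an integer label $\ell(y)$ that starts at $0$ and only grows. To examine an arc $(x,y)$, we raise $\ell(y)$ to $\ell(x)$ if it is smaller, and record the arc at $y$ under the shortest dyadic interval $[a,b)$ that contains both labels. We ignore the arc until $\ell(x)$ reaches the midpoint of this interval, so it is never recorded there again. Once $y$ has recorded $b-a$ arcs under $[a,b)$, its label jumps to $b$. In an acyclic graph no label ever exceeds the position of its vertex in a topological order: at the jump, $b-a$ distinct vertices in positions $a$ or later precede $y$. So labels stay below $n$. The work at $y$ is at most the total length of the dyadic intervals in this range, which is $O(n\log n)$.

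For sparse graphs we let each interval hold $\Delta$ times as many arcs. The ends of an arc may then have equal labels. A backward search of at most $\Delta$ steps along such arcs either decides whether there is a cycle or justifies raising a label. Three choices of $\Delta$ give the three results of~\cite{CFKR}, with worst-case bounds (Theorems~\ref{thm:messages} and~\ref{thm:time}):
\begin{itemize}
\item With $\Delta=\lceil m^{1/2}\rceil$, the time and the number of messages are $O(m^{3/2})$. Theorem~4.4 of~\cite{CFKR} gives $O(m^{3/2}\sqrt{\log n})$ expected messages.
\item With $\Delta=\lceil n^{2/3}\rceil$, both are $O(mn^{2/3})$. Theorem~4.5 of~\cite{CFKR} gives $O(mn^{2/3}\log^{4/3}n)$ expected time.
\item With $\Delta=1$, both are $O(n^2\log n)$. Theorem~5.1 of~\cite{CFKR} gives $O(n^2\log n)$ expected messages, and $O(n^2\log^2 n)$ expected time.
\end{itemize}
As in~\cite{CFKR}, a vertex handles a message in $O(\log n)$ time. Our messages have $O(\log n)$ bits rather than $O(\log^2 n)$.

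\smallskip
\noindent{\bf Related work:}

The closest work, and the simplest earlier proof of these time bounds that we know, is~\cite{BFGT}. Its dense algorithm first appeared in~\cite{BFG}. We take from these papers the use of labels that underestimate the number of predecessors, the pigeonhole argument behind Lemma~\ref{lem:small}, the counting of incoming arcs at power-of-two scales, the truncated backward search within a level, and the bucket queues. In particular, our treatment of sparse graphs is essentially theirs.

What we add is the rule that records an arc under a fixed dyadic interval. The dense algorithm of~\cite{BFGT} keeps a counter and a moving bound for each vertex and scale, and resets them repeatedly. An arc may contribute to a counter several times, which calls for a case analysis, and the number of resets needs its own amortization. With fixed intervals an arc is counted at most once per interval, and nothing is reset. Moreover, the intervals of length one record exactly the arcs needed by the backward search. The two algorithms therefore become one, with one bound on the labels and one correctness proof. We also avoid a separate analysis of the last insertion by capping the labels, as in the Bellman--Ford test for negative cycles.

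Rescanning arcs when a label reaches a multiple of a power of two is used for incremental shortest paths by Probst Gutenberg, Vassilevska Williams and Wein~\cite{PVW}. Propagating labels first and searching backward afterwards is the order used by McCauley et al.~\cite{MMNS}.

The $O(m^{3/2})$ time bound was first obtained by Haeupler et al.~\cite{HKMST}. Faster sequential algorithms for sparse graphs are now known, with time $\tilde O(m\sqrt n)$~\cite{BC}, $\tilde O(m^{4/3})$~\cite{BK} and $m^{1+o(1)}$~\cite{CKLMP}. They need considerably more machinery.

\smallskip
\noindent{\bf Organization of this paper:}

Section~\ref{sec:prelim} defines the labels and two operations on them, and Section~\ref{sec:labels} proves three properties of these operations. Section~\ref{sec:insert} gives the algorithm and counts its messages. Section~\ref{sec:buckets} bounds its sequential running time.

\section{Preliminaries}\label{sec:prelim}

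The graph starts with no arcs. There are no loops or parallel arcs, and every vertex is an end of some arc of the sequence, so $n\le 2m$. An arc $(x,y)$ has \emph{tail} $x$ and \emph{head} $y$. In the message passing model each vertex is a processor, messages may cross an arc in either direction, and each insertion is completed before the next begins. We fix integers
\[
\Delta\ge1 \qquad\text{and}\qquad L\ge\min\{m/\Delta,\ n/\sqrt\Delta\}.
\]

A \emph{dyadic interval} is a real interval $I=[j2^i,(j+1)2^i)$ with integers $i,j\ge0$. We write $|I|$ for its length and $\midp(I)$ for its midpoint. Let $I$ be the shortest dyadic interval containing two integers $0\le p\le q$. If $|I|\ge2$ then its halves are dyadic, so $p$ and $q$ lie in different halves. Hence
\begin{equation}\label{eq:dyadic}
p<\midp(I),\qquad\text{and}\qquad \midp(I)\le q\ \text{ unless } |I|=1 .
\end{equation}

Each vertex $y$ has an integer \emph{label} $\ell(y)$, initially $0$. For each dyadic interval $I$ it also has a list $A(y,I)$ of incoming arcs, initially empty. Nothing is ever removed from a list. Each arc has a \emph{threshold} $t(x,y)$, which is $0$ when the arc is inserted. The arc $(x,y)$ is \emph{stale} if $\ell(x)\ge t(x,y)$, and \emph{tight} if $\ell(x)=\ell(y)$. Thus a new arc is stale.

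A \emph{backward search} from $v$ is a depth-first search from $v$ that follows tight arcs from head to tail, and is cut off as soon as it has traversed $\Delta$ arcs. It is \emph{long} if it traverses $\Delta$ arcs, and \emph{short} otherwise.

Labels change only through the following two operations, neither of which decreases a label.

\medskip
\noindent\emph{Update$(x,y)$}, allowed when the arc $(x,y)$ is stale:
\begin{enumerate}
\item Set $\ell(y)=\max\{\ell(x),\ell(y)\}$.
\item Let $I=[a,b)$ be the shortest dyadic interval containing $\ell(x)$ and $\ell(y)$. Append $(x,y)$ to $A(y,I)$ and set $t(x,y)=\midp(I)$.
\item If $A(y,I)$ now has $\Delta|I|$ entries, set $\ell(y)=b$.
\end{enumerate}
\noindent\emph{Promote$(v)$}, allowed right after a long backward search from $v$: increase $\ell(v)$ by $1$.

\begin{prop}\label{prop:lists}
Successive updates of an arc $(x,y)$ see strictly increasing values of $\ell(x)$. No arc is appended twice to the same list, and $A(y,I)$ never has more than $\Delta|I|$ entries.
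\end{prop}
\begin{proof}
When $(x,y)$ is appended to $A(y,I)$ we have $\ell(x)<\midp(I)$, by~\eqref{eq:dyadic}. At every later update of this arc we have $\ell(x)\ge\midp(I)$. This gives the first two claims. Once $A(y,I)$ has $\Delta|I|$ entries, step~3 moves $\ell(y)$ past $I$ for good.
\end{proof}

\section{Properties of labels}\label{sec:labels}

The lemmas of this section hold after any sequence of arc insertions and allowed operations. They show that labels are ordered along arcs, that labels are small, and that updates are few.

\begin{lem}\label{lem:order}
If no arc is stale, then $\ell(x)\le\ell(y)$ for every arc $(x,y)$, and the tight arcs into $y$ are exactly the entries of $A\bigl(y,[\ell(y),\ell(y)+1)\bigr)$.
\end{lem}
\begin{proof}
Let $I$ be the interval used in the last update of $(x,y)$. The arc is not stale, so $\ell(x)<\midp(I)$. If $|I|\ge2$, then $\midp(I)\le\ell(y)$ by~\eqref{eq:dyadic}, and so $\ell(x)<\ell(y)$. If $I=[a,a+1)$, then $\ell(x)=a\le\ell(y)$, and in case of equality the arc is on the stated list. Conversely, an arc $(x,y)$ on that list has $\ell(x)\ge\ell(y)$, so it is tight.
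\end{proof}

\begin{lem}\label{lem:small}
If the current graph is acyclic, then no label exceeds $L$.
\end{lem}
\begin{proof}
Fix a topological order of the current graph. We weigh the vertices in one of two ways: each vertex gets its out-degree divided by $\Delta$, or each vertex gets $1/\sqrt\Delta$. The total weight is at most $m/\Delta$ in the first case and is $n/\sqrt\Delta$ in the second. Let $W(y)$ be the weight of the vertices strictly before $y$. It suffices to show, for both weightings, that $\ell(y)\le W(y)$ has held for all $y$ at all times. This is true initially, and step~1 of Update preserves it because $W(x)\le W(y)$.

Any other change sets some $\ell(y)$ to a value $b$ on the evidence of $\Delta(b-a)$ distinct arcs whose tails precede $y$ and have labels at least $a$. In step~3 of Update these are the arcs of $A(y,[a,b))$. In Promote$(y)$ they are the arcs of the search, with $a=\ell(y)$ and $b=a+1$.

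The set $T$ of these tails weighs at least $b-a$. For the first weighting this is immediate. For the second we need $|T|\ge\sqrt\Delta\,(b-a)$. The arcs of a list have distinct tails, so there $|T|=\Delta(b-a)$. The arcs of a search have their heads in $T\cup\{y\}$, so there $\Delta\le|T|^2$.

Let $z$ be the earliest vertex of $T$. By induction $W(z)\ge\ell(z)\ge a$, and therefore
\[
W(y)\ \ge\ W(z)+(b-a)\ \ge\ b.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:few}
If every update starts with all labels at most $L$, then the number of updates is $O(\min\{mL,\ n\Delta L\log(2L)\})$.
\end{lem}
\begin{proof}
By Property~\ref{prop:lists}, each arc is updated at most $L+1$ times. For the second bound, let $N$ be the power of two with $L<N\le2L$. Every update adds an entry to a list $A(y,I)$ with $I\subseteq[0,N)$. These intervals come in $1+\log_2N$ lengths, and those of each length partition $[0,N)$. So the lists of one vertex receive at most $\sum_I\Delta|I|=\Delta N(1+\log_2N)$ entries.
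\end{proof}

\section{Detecting cycles dynamically}\label{sec:insert}

The algorithm consists of the two procedures below. In addition, it reports a cycle as soon as a label exceeds $L$. It halts whenever it reports a cycle.

\medskip
\noindent\emph{Propagate$(x)$:} while some arc $(x,y)$ is stale, call Update$(x,y)$ and then Propagate$(y)$.

\medskip
\noindent\emph{Insert$(u,v)$:}
\begin{enumerate}
\item Add the arc $(u,v)$ and call Propagate$(u)$.
\item Search backward from $v$. If the search traverses an arc with tail $v$, report a cycle. Otherwise, if the search is short, return.
\item Call Promote$(v)$ and then Propagate$(v)$. If now $\ell(u)=\ell(v)$, report a cycle.
\end{enumerate}

The algorithm terminates by Lemma~\ref{lem:few}. An arc becomes stale only when it is inserted or when the label of its tail rises, and each such event is followed by a call to Propagate at the tail. Hence no arc is stale at the end of step~1 or step~3, and Lemma~\ref{lem:order} applies at those times.

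\begin{lem}\label{lem:correct}
Insert$(u,v)$, applied to an acyclic graph, reports a cycle if and only if the arc $(u,v)$ creates one.
\end{lem}
\begin{proof}
A report caused by a label above $L$ is correct by Lemma~\ref{lem:small}. A report in step~2 exhibits a cycle through $v$. Before step~3 we have $\ell(u)\le\ell(v)$, and then $\ell(v)$ rises. So a report in step~3 means that Propagate$(v)$ raised $\ell(u)$, and thus that $u$ is reachable from $v$.

Conversely, suppose that $(u,v)$ lies on a cycle and no label ever exceeds $L$. By Lemma~\ref{lem:order}, all arcs of the cycle are tight whenever no arc is stale. A short search in step~2 therefore traverses all of them, including the one with tail $v$. If instead step~3 is reached, it ends with $\ell(u)=\ell(v)$.
\end{proof}

\subsection{Counting the messages}

\begin{thm}\label{thm:messages}
The algorithm solves incremental cycle detection deterministically. Between insertions its labels satisfy $\ell(x)\le\ell(y)$ for every arc $(x,y)$. The total number of messages is
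\[
\begin{array}{ll}
O(m^{3/2}) & \text{for } \Delta=L=\lceil m^{1/2}\rceil,\\[2pt]
O(mn^{2/3}) & \text{for } \Delta=L=\lceil n^{2/3}\rceil,\\[2pt]
O(n^2\log n) & \text{for } \Delta=1 \text{ and } L=n.
\end{array}
\]
Each message has $O(\log n)$ bits and is handled in $O(\log n)$ time.
\end{thm}
\begin{proof}
All three settings satisfy $L\ge\min\{m/\Delta,n/\sqrt\Delta\}$, so Lemmas~\ref{lem:order} and~\ref{lem:correct} give the first two claims.

A vertex stores its label, its lists, the thresholds of its outgoing arcs, and a stack of its pending calls. To update $(x,y)$, vertex $x$ sends $\ell(x)$ and $y$ answers with the new threshold. Two more messages start and end the call Propagate$(y)$. A backward search finds the tight arcs into each vertex on one of that vertex's own lists, by Lemma~\ref{lem:order}. It uses two messages per arc traversed. These carry the number of arcs traversed so far and the pair $(u,v)$, which also serves to mark visited vertices. The rest of an insertion takes $O(1)$ messages between $u$ and $v$. By Lemma~\ref{lem:few}, the total is
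\begin{equation}\label{eq:total}
O\bigl(m\Delta+\min\{mL,\ n\Delta L\log(2L)\}\bigr).
\end{equation}
The term $mL$ gives the first two bounds. The other term, with $m\le n^2$, gives the third.

A message holds $O(1)$ vertex names and numbers of $O(\log n)$ bits. Each vertex keeps its outgoing arcs in a heap ordered by threshold, and its nonempty lists, with their lengths, in a balanced search tree. It then needs $O(\log n)$ time per message.
\end{proof}

Only one message is in transit at a time, so the network need not be synchronous. For $\Delta=1$, a list of a unit interval is full as soon as it has one entry. By Lemma~\ref{lem:order} there are then no tight arcs between insertions, and labels strictly increase along arcs.

\section{Using buckets to bound the running time}\label{sec:buckets}

\begin{thm}\label{thm:time}
In the three settings of Theorem~\ref{thm:messages}, the algorithm runs sequentially in total time $O(m^{3/2})$, $O(mn^{2/3})$ and $O(n^2\log n)$, respectively.
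\end{thm}
\begin{proof}
We replace the heaps and search trees by arrays of size $O(L)$. A vertex keeps its stale outgoing arcs on a list, and every other outgoing arc in the bucket indexed by the ceiling of its threshold. When its label rises from $p$ to $p'\le L$, it moves buckets $p+1,\dots,p'$ onto the list. This takes $O(L)$ time per vertex in all. The lists $A(y,I)$ are indexed by the $O(L)$ dyadic intervals within $[0,2L)$. The shortest dyadic interval containing $p$ and $q$ has length $2^i$, where $i$ is the bit length of the exclusive or of $p$ and $q$. We read $i$ from a table of size $O(L)$.

Each update and each step of a search now takes constant time. The additional $O(nL)$ time is absorbed by~\eqref{eq:total}, because $n\le2m$.
\end{proof}

\noindent{\bf Remark:} Only the first setting refers to $m$, as does the corresponding sampling probability in~\cite{CFKR}. If $m$ is unknown, we double a guess and start afresh whenever the number of arcs exceeds it, ignoring vertices that have no arcs yet. The costs form a geometric series. In a network this requires a running count of the arcs, as it does in~\cite{CFKR}.

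\end{document}
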